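# LeBrun's deformation theorem for holomorphic curves with boundary: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun proved that a holomorphic curve with boundary on a totally real $C^5$ submanifold has a manifold of deformations, and survives perturbation of the ambient data, when $H^1$ of its doubled normal bundle vanishes. We give a self-contained proof under the same hypotheses. One geometric series yields the boundary regularity of the curve, the holomorphic structure on the double, and the reduction to a scalar equation. The only elliptic estimates needed are the identities of Parseval and Plancherel.

## 1. The theorem

Let $(Z,J)$ be a complex $n$-manifold and $P\subset Z$ a totally real $C^5$ submanifold of real dimension $n$. Let $(\Sigma,j)$ be a compact Riemann surface with boundary. Let $u:\Sigma\to Z$ be a $C^1$ embedding, holomorphic in the interior, with $u(\partial\Sigma)\subset P$. Put
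$$N=u^*TZ/T\Sigma,\qquad E=TP/T\partial\Sigma\subset N|_{\partial\Sigma}.$$

Let $X=\Sigma\cup\overline\Sigma$ be the double of $\Sigma$, with its antiholomorphic involution $\rho$. Gluing $N$ to $\overline N$ along $E\otimes\mathbb C$ gives a complex vector bundle $\mathcal N\to X$ with an antilinear involution $\varrho$ covering $\rho$. We show in §3 that $\mathcal N$ is canonically holomorphic. Write
$$H=H^0_\varrho(X,\mathcal O(\mathcal N))$$
for its $\varrho$-invariant holomorphic sections. Since $H^0=H\oplus iH$, we have $\dim_{\mathbb R}H=h^0(X,\mathcal O(\mathcal N))$.

Let $\mathcal S$ be the space of images of $C^1$ embeddings $(\Sigma,\partial\Sigma)\to(Z,P)$, with the $C^1$ topology. A surface in $\mathcal S$ is a *$J'$-holomorphic curve* if its tangent planes are invariant under the almost complex structure $J'$. Its conformal type is not prescribed. Closeness of ambient data is measured on a fixed compact neighbourhood of $u(\Sigma)$.

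**Theorem.** *Suppose $H^1(X,\mathcal O(\mathcal N))=0$. There are neighbourhoods $\mathcal U\subset\mathcal S$ of $u(\Sigma)$ and $\Omega\subset H$ of $0$, and embeddings*
$$v_{J',h}:(\Sigma,\partial\Sigma)\to(Z,P),$$
*defined for $h\in\Omega$ and all almost complex structures $J'$ sufficiently $C^3$-close to $J$. They are $C^1$ in the parameters and have the following properties.*

1. *For each $J'$, the map $h\mapsto v_{J',h}(\Sigma)$ is a homeomorphism from $\Omega$ onto the set of all $J'$-holomorphic curves in $\mathcal U$.*
2. *We have $v_{J,0}=u$, and the image of $\frac{d}{dt}\big|_{t=0}v_{J,th}$ in $N$ is $h|_\Sigma$.*

For $J'=J$ this is [L, Theorem 3]: the moduli space is a manifold near $u(\Sigma)$, and normal velocity identifies its tangent space canonically with $H$.

It also contains the stability theorem [L, Theorem 4]. Near the compact curve, a small deformation of $(Z,P)$ has the form $(Z,J',\psi(P))$, where $\psi$ is a diffeomorphism $C^4$-close to the identity. Apply the theorem to $\psi^*J'$ and transport the curves by $\psi$. This gives an $h^0(X,\mathcal O(\mathcal N))$-dimensional family in the deformed pair.

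### Previous proofs

LeBrun's proof [L] writes nearby curves as graphs and applies the implicit function theorem. Its analytic inputs are listed in the table below.

The other route I know uses the general theory of pseudoholomorphic curves with smooth data. It combines $L^p$ Fredholm theory for boundary value problems [MS, Appendices B and C] with either graphs [HLS] or a Teichmüller slice and a reduction to the normal operator [W]. The link with cohomology on the double is developed by Katz and Liu [KL, §3].

Two of LeBrun's inputs have since been generalized: boundary regularity by Ivashkovich and Sukhov [IS], and the gluing of holomorphic bundles by Teleman [T]. Both use elliptic theory in Hölder spaces.

### What is new

The contribution is the proof. We keep the graphs and the implicit function theorem, and replace the analysis underneath them.

| Task | In [L] | Here |
|---|---|---|
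| Boundary regularity of $u$ | Chirka's theorem [C] | Lemma 1, a geometric series |
| Holomorphic structure on $\mathcal N$ | Nijenhuis–Woolf existence theorem [NW] for Lipschitz almost complex structures | The same lemma |
| Regularity of the trivializations | Schauder theory for the Dirichlet problem | The same lemma |
| Solving $\bar\partial f=\phi$ | Currents, $L^p$ regularity, interior and boundary Schauder theory | Plancherel and one Čech cocycle |
| Capturing all nearby $C^1$ curves | Chirka's theorem again | One $L^2$ inequality |

No Schauder or Calderón–Zygmund estimate is used, and no theorem on boundary value problems is quoted. We also supply the nonlinear verifications that [L] leaves to the reader.

The individual devices have precedents. Equation (1) is a linear Bishop equation [B]. Frames of this kind go back to Plemelj and Birkhoff and were used for discs in [G, O]. Gaining regularity from the boundary condition on $u'$ is the idea of the "geometric bootstrap" in [IS]. The Čech argument parallels [KL]. Differentiating tangentially is standard, and the map $\Phi$ in §5 imitates Gromov's composed sprays.

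## 2. Tools

Write $W^k$ for the Sobolev space of functions with $k$ derivatives in $L^2$. We use basic function theory, Rellich's lemma, the implicit function theorem, and the following two facts.

**(A)** If $g$ and $g_{\bar z}$ lie in $L^2(\mathbb C)$, then $\|g_z\|_{L^2}=\|g_{\bar z}\|_{L^2}$, by Plancherel. In particular, for compactly supported $\phi\in L^2(\mathbb C)$, the solution $g=\frac1{\pi z}*\phi$ of $g_{\bar z}=\phi$ lies in $W^1_{\rm loc}$, as one sees by cutting it off.

**(B)** On a compact interval or circle with $k\ge1$, and on a compact surface with $k=2$, the space $W^k$ is a Banach algebra of continuous functions. Composition $(g,w)\mapsto g\circ w$ is continuous as a map $C^k\times W^k\to W^k$, and is $C^1$ on $C^{k+1}\times W^k$.

Continuity in (B) follows from the chain rule. In dimension one, every derivative of $w$ except the highest is bounded. In dimension two, $\nabla w\in L^4$. Continuous differentiability then follows from
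$$g(w_1)-g(w_0)=\Big(\int_0^1Dg\big(w_0+t(w_1-w_0)\big)\,dt\Big)(w_1-w_0).$$

All coordinates $z=x+iy$ on $\Sigma$ take values in the closed upper half-plane, with $\partial\Sigma$ given by $y=0$. On $\Sigma$, "holomorphic" means continuous, and holomorphic in the interior. We write $u'=\partial_xu$.

## 3. Real frames and the double

**Lemma 1.** *The map $u$ is $C^4$. Near each point of $\Sigma$, the bundle $u^*TZ$ has a holomorphic $C^3$ frame $(u',e_2,\dots,e_n)$ whose real span along $\partial\Sigma$ is $TP$.*

*Proof.* This is clear at interior points, so work near a boundary point $z=0$. Choose holomorphic coordinates centred at $u(0)$ in which
$$P=\{\xi+ip(\xi):\xi\in\mathbb R^n\},\qquad p\in C^5,\quad Dp(0)=0.$$
Put $B(x)=Dp(\operatorname{Re}u(x))$. Then $B(0)=0$ and $T_{u(x)}P=\{\xi+iB(x)\xi:\xi\in\mathbb R^n\}$.

Suppose that $u|_{\mathbb R}$ is $W^k$ near $0$, where $1\le k\le4$. This holds for $k=1$. By (B), $B$ is also $W^k$. Fix a cutoff function $\chi$ equal to $1$ near $0$. Then
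$$B_\varepsilon(x)=\chi(x)B(\varepsilon x)\longrightarrow0\quad\text{in }W^k\text{ as }\varepsilon\to0.$$
Indeed, on the support of $\chi$, the function $B(\varepsilon x)$ tends to $0$ uniformly, and for $1\le m\le k$ its $m$th derivative has $L^2$ norm $O(\varepsilon^{m-1/2})$.

Identify the half-plane with the unit disc by a Möbius map. Let $\mathcal A^k\subset W^k(S^1)$ be the closed subspace of series $\sum_{m\ge0}a_m\zeta^m$. By Cauchy–Schwarz, it embeds continuously in the holomorphic $C^{k-1}$ functions on the closed disc. For a real function $\beta=\sum\beta_m\zeta^m$ on $S^1$, put
$$S\beta=i\Big(\beta_0+2\sum_{m>0}\beta_m\zeta^m\Big).$$
Then $\operatorname{Im}S\beta=\beta$ on $S^1$, and $S:W^k\to\mathcal A^k$ is bounded by Parseval. For small $\varepsilon$, a geometric series therefore solves the matrix equation
$$M=I+S(B_\varepsilon\operatorname{Re}M).\tag{1}$$
The solution is close to $I$ in $\mathcal A^k$, so it is invertible on the closed disc. On the boundary, $\operatorname{Im}M=B_\varepsilon\operatorname{Re}M$. After we undo the Möbius map and the scaling, the columns of $M(x)$ form a real basis of $T_{u(x)}P$ for real $x$ near $0$.

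Now $u'$ is holomorphic and $u'(x)\in T_{u(x)}P$. Hence $c=M^{-1}u'$ is holomorphic and is real on the axis. By Schwarz reflection, $c$ extends holomorphically across the axis. Thus $u'=Mc$ is as regular as $M$: it is $C^{k-1}$, with $W^k$ boundary values. In particular $u|_{\mathbb R}$ is $W^{k+1}$ near $0$.

By induction we reach $k=4$, where $M$ and $u'$ are $C^3$. Finally $c(0)\ne0$, so near $0$ we may replace a suitable column of $M$ by $u'$. ∎

The classes of $e_2,\dots,e_n$ form a holomorphic frame of $N$ whose real span along $\partial\Sigma$ is $E$. Call it a *real frame*. Cover $\Sigma$ by finitely many small coordinate discs and half-discs $U_l$, each relatively compact in a coordinate patch with a real frame. Let $\{\chi_l\}$ be a subordinate partition of unity, and put $\widehat U_l=U_l\cup\rho U_l$.

The transition matrices between real frames are holomorphic, and real on $\partial\Sigma$. By Schwarz reflection they extend to a holomorphic cocycle on the cover $\{\widehat U_l\}$ of $X$. This makes $\mathcal N$ a holomorphic bundle, with $\varrho(z,c)=(\rho z,\bar c)$ in each trivialization.

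By Morera's theorem, its holomorphic sections are exactly the continuous sections that are holomorphic off $\partial\Sigma$. So this is the only holomorphic structure on $\mathcal N$ extending those of $N$ and $\overline N$, and it agrees with LeBrun's.

## 4. The linear problem

Let $C^1(N,E)\supset W^3(N,E)$ be the spaces of sections of $N$, of the indicated class, with boundary values in $E$. Such a section $f$ extends by reflection to a $\varrho$-invariant Lipschitz section $\hat f$ of $\mathcal N$, which is holomorphic if $f$ is.

Fix invariant metrics on $X$ and $\mathcal N$. Let $\Pi f$ be the $L^2$-orthogonal projection of $\hat f$ onto $H^0(X,\mathcal O(\mathcal N))$. The projection commutes with $\varrho$, so $\Pi f\in H$.

**Lemma 2.** *The space $H$ is finite-dimensional, and*
$$\|f\|_{W^1}\le C\|\bar\partial f\|_{L^2}\qquad\text{for }f\in C^1(N,E)\text{ with }\Pi f=0.\tag{2}$$
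*If $H^1(X,\mathcal O(\mathcal N))=0$, then*
$$(\bar\partial,\Pi):W^3(N,E)\to W^2(\Lambda^{0,1}\otimes N)\times H$$
*is an isomorphism.*

*Proof.* Fact (A) and a partition of unity on $X$ give
$$\|\sigma\|_{W^1}\le C\big(\|\bar\partial\sigma\|_{L^2}+\|\sigma\|_{L^2}\big)$$
for $W^1$ sections $\sigma$ of $\mathcal N$. By Rellich's lemma, $H^0$ is finite-dimensional. Moreover, the last term can be dropped for $\sigma\perp H^0$, after enlarging $C$. Otherwise a sequence of such sections, with $\|\sigma\|_{L^2}=1$ and $\bar\partial\sigma\to0$, would subconverge in $L^2$ to a nonzero holomorphic section orthogonal to $H^0$. Taking $\sigma=\hat f$ proves (2), and hence injectivity.

Since $(\bar\partial,\Pi)(h|_\Sigma)=(0,h)$ for $h\in H$, it remains to solve $\bar\partial f=\phi$ for a given $\phi\in W^2$.

*Local solution.* Multiply $\phi$ by a cutoff equal to $1$ on $U_l$, and use a real frame. Each component of the equation becomes the scalar problem
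$$g_{\bar z}=\phi\ \text{ for }y>0,\qquad g\text{ real for }y=0,$$
with $\phi\in W^2$ compactly supported in the closed half-plane.

Extend $\phi$ by $\phi(\bar z)=\overline{\phi(z)}$ and put $g=\frac1{\pi z}*\phi$. The extension may jump across the axis, but $\partial_x^m\phi\in L^2(\mathbb C)$ for $m\le2$. By (A), $\partial_x^mg\in W^1_{\rm loc}(\mathbb C)$ for $m\le2$. On the upper half-plane, the equation $g_y=ig_x-2i\phi$ trades $y$-derivatives for $x$-derivatives. Thus $g$ is locally $W^3$ up to the axis. It is real there, because $g(\bar z)=\overline{g(z)}$ and a $W^1$ function has no jump.

*Patching.* We now have $W^3$ solutions $f_l$ on $U_l$ with boundary values in $E$. The differences $\hat f_l-\hat f_m$ form a $\varrho$-invariant holomorphic cocycle on $\{\widehat U_l\}$. The first Čech group of any cover injects into $H^1$ [F, §12], so
$$\hat f_l-\hat f_m=\sigma_l-\sigma_m$$
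with $\sigma_l$ holomorphic on $\widehat U_l$. Averaging under $\varrho$ makes each $\sigma_l$ invariant, and hence $E$-valued on $\partial\Sigma$. The sections $f_l-\sigma_l$ patch to the required $f$. ∎

## 5. Nearby surfaces are graphs

We may take each $U_l$ so small that $u(U_l)$ lies in a $C^5$ chart $\kappa_l$ of $Z$. If $U_l$ meets $\partial\Sigma$, we require this chart to identify $P$ with $\mathbb R^n\subset\mathbb R^{2n}$. Let $s_l:N\to u^*TZ$ be the splitting over $U_l$ given by $[e_\nu]\mapsto e_\nu$.

For small $w\in N_z$, define $\Phi(w)\in Z$ as follows. Start at $u(z)$. For each $l$ in turn with $\chi_l(z)\ne0$, translate in the chart $\kappa_l$ by the vector $\chi_l(z)\,d\kappa_l(s_lw)$. The final point is $\Phi(w)$.

Then $\Phi(0_z)=u(z)$ and $\Phi(E)\subset P$. The fibre derivative of $\Phi$ along the zero section is the splitting $s=\sum\chi_ls_l$. Locally,
$$\Phi(z,w)=T\big(u(z),L(z)w\big),\qquad T\in C^5,\quad L\in C^3,\tag{3}$$
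where the linear map $L(z)$ lists the translation vectors and $T$ performs the translations.

**Lemma 3.** *The map $f\mapsto\Sigma_f=\Phi(f(\Sigma))$ is a homeomorphism from a neighbourhood of $0$ in $C^1(N,E)$ onto a neighbourhood of $u(\Sigma)$ in $\mathcal S$.*

*Proof.* Extend $\Phi$ to a $C^1$ map on a neighbourhood of $\Sigma$ in the total space of $\mathcal N$. Along $\Sigma$ it is injective, with invertible differential $(du,s)$. So it is a diffeomorphism near $\Sigma$. Since $E$ and $P$ are both $n$-manifolds, it identifies $E$ near $\partial\Sigma$ with $P$ near $u(\partial\Sigma)$. In particular $f\mapsto\Sigma_f$ is continuous and injective.

Let $v:(\Sigma,\partial\Sigma)\to(Z,P)$ be $C^1$-close to $u$, and let $\theta:\Sigma\to X$ be the base component of $\Phi^{-1}\circ v$. It is $C^1$-close to the inclusion, so it is an embedding, and it maps $\partial\Sigma$ into $\partial\Sigma$. Near the boundary, its $y$-component vanishes at $y=0$ and increases with $y$. Hence $\theta$ maps the interior of $\Sigma$ into itself. Each component of $\Sigma$ is therefore mapped onto an open and closed subset of itself, and $\theta$ is a diffeomorphism of $\Sigma$.

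Thus $v(\Sigma)=\Sigma_f$, where $f=\Phi^{-1}\circ v\circ\theta^{-1}\in C^1(N,E)$ depends continuously on $v$. ∎

## 6. Proof of the theorem

**The equation.** For a small section $f$, put $v=\Phi\circ f$, and let $V:N\to v^*TZ$ be the fibre derivative of $\Phi$ at $f$. Then $(dv,V):T\Sigma\oplus N\to v^*TZ$ is an isomorphism. So there are unique real-linear maps $a:T\Sigma\to T\Sigma$ and $G:T\Sigma\to N$ with
$$J'\,dv=dv\,a+V\,G.\tag{4}$$
The surface $\Sigma_f$ is $J'$-holomorphic exactly when $G=0$. Let $G^{0,1}$ be the complex-antilinear part of $G$, and define
$$F(J',f)=\tfrac1{2i}\,G^{0,1}.$$

If $J'$ is an almost complex structure near $J$ and $f$ is $C^1$-small, then $F=0$ already implies $G=0$. To see this, apply $J'$ to (4) and take $N$-components. We get $Ga+bG=0$, where $b$ is the $N$-component of $J'V$. If $F=0$, then $Gj=iG$, so
$$2iG=G(j-a)+(i-b)G.$$
Since $a$ is near $j$ and $b$ is near $i$, this forces $G=0$.

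**Its derivative.** The definition of $F$ makes sense for all $J'$ in the Banach space of $C^3$ endomorphisms of $TZ$ over our compact neighbourhood. By (3) and (4), locally
$$dv=DT(u,Lf)\big(du,d(Lf)\big),\qquad V=D_2T(u,Lf)L,$$
$$G=\operatorname{pr}_N(dv,V)^{-1}J'(v)\,dv.$$
So (B) shows that, near $(J,0)$, $F$ is a $C^1$ map
$$C^3\times W^3(N,E)\to W^2(\Lambda^{0,1}\otimes N).$$
It also shows that $f\mapsto v$ is a $C^1$ map into $W^3$.

To linearize, take $J'=J$ and use holomorphic coordinates on $Z$. Replace $f$ by $tf$ and differentiate (4) at $t=0$. There $a=j$, $G=0$, $V=s$ and $\dot v=sf$. Hence
$$du\,\dot a+s\,\dot G=i\,d(sf)-d(sf)\,j=2i\,\bar\partial(sf).$$
Applying the holomorphic projection $u^*TZ\to N$ gives $\dot G=2i\,\bar\partial f$. Therefore
$$D_fF(J,0)=\bar\partial.\tag{5}$$

**Existence.** By (5), Lemma 2 and the implicit function theorem, the system
$$F(J',f)=0,\qquad \Pi f=h$$
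has a solution $f(J',h)\in W^3(N,E)$ that is $C^1$ in $(J',h)$ near $(J,0)$. It satisfies
$$f(J,0)=0,\qquad D_hf(J,0)\,h=(\bar\partial,\Pi)^{-1}(0,h)=h|_\Sigma.$$
Put $v_{J',h}=\Phi\circ f(J',h)$. For almost complex $J'$, these embeddings have $J'$-holomorphic images, and they satisfy assertion 2.

**Completeness.** The value of $F(J',f)$ at a point is a function of the 1-jet of $f$ there. Its derivative with respect to that jet is continuous in $J'$, the point and the jet. The calculation of (5) was pointwise. So the mean value theorem gives, for each $\varepsilon>0$, a $\delta>0$ such that
$$\big\|F(J',f_1)-F(J',f_0)-\bar\partial(f_1-f_0)\big\|_{L^2}\le\varepsilon\|f_1-f_0\|_{W^1}\tag{6}$$
whenever $\|f_0\|_{C^1}$, $\|f_1\|_{C^1}$ and $\|J'-J\|_{C^3}$ are less than $\delta$.

Take $\varepsilon=1/(2C)$, with $C$ as in (2). Decrease $\delta$ so that Lemma 3 and the equivalence of $F=0$ with $G=0$ apply. Choose a ball $\Omega\subset H$ about $0$, and a neighbourhood of $J$ of radius at most $\delta$, on which $\|f(J',h)\|_{C^1}<\delta$. By Lemma 3,
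$$\mathcal U=\{\Sigma_f:\ f\in C^1(N,E),\ \|f\|_{C^1}<\delta,\ \Pi f\in\Omega\}$$
is a neighbourhood of $u(\Sigma)$ in $\mathcal S$.

Suppose that $\Sigma_f\in\mathcal U$ is $J'$-holomorphic, and put $g=f-f(J',\Pi f)$. Then $\Pi g=0$, so (2) and (6) give
$$\|g\|_{W^1}\le C\|\bar\partial g\|_{L^2}\le\tfrac12\|g\|_{W^1}.$$
Hence $g=0$. The continuous maps $h\mapsto\Sigma_{f(J',h)}$ and $\Sigma_f\mapsto\Pi f$ are therefore mutually inverse. This proves assertion 1 and completes the proof. ∎

## 7. Complement: the cokernel

This section is not needed for the theorem. Without any vanishing hypothesis, §4 also gives LeBrun's identifications
$$\ker\bar\partial\cong H,\qquad\operatorname{coker}\bar\partial\cong H^1_\varrho(X,\mathcal O(\mathcal N)),$$
where $H^1_\varrho$ is the $\varrho$-invariant part of $H^1$.

The first is reflection. For the second, send $\phi$ to the class of $(\hat f_l-\hat f_m)$. Changing the local solutions changes this cocycle by a coboundary. By the patching argument, the class vanishes exactly when $\phi$ lies in the image of $\bar\partial$.

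The map is also onto. Each $\widehat U_l$ is a disc or a pair of discs on which $\mathcal N$ is trivial. By Leray's theorem [F, §12] and averaging, every invariant class has an invariant representative $(c_{lm})$ on this cover. The sections $f_l=\sum_m\chi_mc_{lm}$ satisfy $f_l-f_m=c_{lm}$, so the forms $\bar\partial f_l$ patch to a preimage.

In particular, $\bar\partial$ is surjective if and only if $H^1(X,\mathcal O(\mathcal N))=0$.

The same argument gives the Hölder version, [L, Lemma 1]. For $P\in C^{k+4}$, the induction in Lemma 1 continues and produces $C^{k+2}$ frames. For the local solution one uses the classical scalar fact that, for $\phi\in C^{k,\alpha}$ on a closed disc, $g_{\bar z}=\phi$ has a $C^{k+1,\alpha}$ solution with real boundary values [V, Theorems 1.10 and 1.32].
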